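\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{titlesec}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\loss}{\operatorname{loss}}
\newcommand{\valve}[1]{\langle #1\rangle}

\title{\textsc{Deciding Lettericity Is NP-Complete for Trees and for Cographs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the lettericity problem remains NP-complete for trees of diameter at most $12$ and for cographs. This settles its complexity on $H$-free graphs for every graph $H$: the problem can be solved in polynomial time if $H$ is an induced subgraph of the path on three vertices or of its complement, and it is NP-complete otherwise. Both reductions treat the letters available for reuse as a stock that parts of the graph consume and replenish.
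\end{abstract}

\section{Introduction}

Petkov\v{s}ek~\cite{petkovsek} defined lettericity as a source of graph classes that are well-quasi-ordered by induced subgraphs, and in the same paper he asked how hard it is to compute. The parameter has since become a link between structural graph theory and permutation patterns, because a permutation class is geometrically griddable precisely when its inversion graphs have bounded lettericity~\cite{afklvz}. Exact values have been scarce. Even the lettericity of paths was found only in 2020, by Ferguson~\cite{ferguson}.

Our graphs are finite and simple. A \emph{lettering} of a graph $G$ is given by a linear order on its vertices, an assignment of a letter to each vertex, and a set $D$ of ordered pairs of letters, the \emph{decoder}. We require that vertices $x<y$ with letters $a$ and $b$ be adjacent precisely when $(a,b)\in D$. The \emph{lettericity} $\ell(G)$ is the fewest letters with which this can be done, and the \emph{lettericity problem} asks, given $G$ and $k$, whether $\ell(G)\le k$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and $P_n$ is the path on $n$ vertices.

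Alecu, Kant\'e, Lozin, and Zamaraev~\cite{aklz} gave a fixed-parameter algorithm for the lettericity problem and conjectured that the problem is NP-complete. The conjecture was recently proved by Fernau, German, Mann, and Morawietz~\cite{fgmm} and, independently, by Vatter~\cite{vatter}, whose proof applies to four-colorable comparability graphs. Both reductions copy the incidence structure of a hard instance into a graph. They leave open whether lettericity can be computed on the classes where graph parameters usually become tractable, such as those of bounded treewidth or clique-width, and on permutation graphs, where it is tied to grid classes. We show that it is hard on all of these, and we classify every class defined by one forbidden induced subgraph.

\begin{theorem}
\label{thm:dichotomy}
The lettericity problem for $H$-free graphs can be solved in polynomial time if $H$ is an induced subgraph of $P_3$ or of its complement. For every other graph $H$, it is NP-complete.
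\end{theorem}

The theorem rests on two separate reductions.

\begin{theorem}
\label{thm:trees}
The lettericity problem is NP-complete for trees of diameter at most $12$. Moreover, for every $\varepsilon>0$, it is NP-hard to approximate the lettericity of such a tree on $n$ vertices within an additive error of $n^{1/4-\varepsilon}$.
\end{theorem}

\begin{theorem}
\label{thm:cographs}
The lettericity problem is NP-complete for cographs, that is, for $P_4$-free graphs.
\end{theorem}

Trees are two-colorable comparability graphs, so Theorem~\ref{thm:trees} contains the hardness theorem of~\cite{vatter}. It also gives hardness for planar graphs, chordal graphs, and graphs of bounded treedepth. Cographs are the graphs of clique-width at most two, and they are the inversion graphs of the separable permutations, so Theorem~\ref{thm:cographs} gives hardness for permutation graphs.

Trees and cographs cannot hold an arbitrary incidence structure, and our reductions use the order of the lettering instead. A letter used in one part of a graph can sometimes be used again in a distant part that comes later. Such letters form a stock. We build parts that increase the stock, but only once it has reached a prescribed level, and each constraint of the hard instance is tested at its own level. Comparable cumulative constraints appear in sequencing to minimize maximum cumulative cost~\cite[Problem~SS7]{gj}. Our encoding of a choice by placing a subtree to the left or right of a central vertex was suggested by the work of Monien and Sudborough~\cite{ms} on the cutwidth of edge-weighted trees.

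Section~\ref{sec:links} restates lettericity in the form we need, and Section~\ref{sec:trees} proves Theorem~\ref{thm:trees}. Section~\ref{sec:cographs} analyzes the cographs used in the second reduction. Section~\ref{sec:dichotomy} gives that reduction and then deduces Theorem~\ref{thm:dichotomy}.

\section{Links}
\label{sec:links}

Fix an order on the vertices of a graph. A vertex other than $x$ and $y$ \emph{distinguishes} them if it is adjacent to exactly one of them. We write $x\prec y$ if $x<y$ and every vertex that distinguishes them lies between them. This relation is transitive. The following characterization is from~\cite[Section~2]{fgmm}; its necessity is due to Ferguson~\cite{ferguson}.

\begin{proposition}
\label{pro:decoder}
An order and an assignment of letters admit a decoder precisely when $x\prec y$ for all vertices $x<y$ with the same letter.
\end{proposition}

\begin{proof}
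In a lettering, a vertex that precedes or follows both of two vertices with the same letter cannot distinguish them. Conversely, suppose that the condition holds and let $x<y$. Without changing their adjacency, we may replace $x$ by the first vertex with its letter and then $y$ by the last vertex with its letter. Thus adjacency depends only on the ordered pair of letters.
\end{proof}

A \emph{linking} consists of an order and a set of \emph{links} $x\to y$, each with $x\prec y$, such that every vertex has at most one outgoing and at most one incoming link. The links partition the vertices into directed paths, which we call \emph{letters}. By Proposition~\ref{pro:decoder}, $\ell(G)$ is the least number of letters in a linking, which is the number of vertices minus the greatest number of links. Reversing the order and all the links of a linking gives another linking.

A \emph{source} is a vertex that precedes all its neighbors, and a \emph{sink} is one that follows them all. We construct linkings from pieces, in which some sources, called \emph{outlets}, still await an outgoing link, and some sinks, called \emph{inlets}, await an incoming one. An outlet $x$ can be linked to a later inlet $y$ whenever all neighbors of $x$ precede $y$ and all neighbors of $y$ follow $x$. We will list the pieces so that this holds whenever the piece of $x$ is listed before that of $y$. As we go through the list, the \emph{stock} is the number of outlets passed and not yet used. The inlets of a piece can all be linked if their number is at most the stock on arrival.

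\section{Trees}
\label{sec:trees}

In a tree, a vertex can have two links only in special circumstances.

\begin{observation}
\label{obs:tree}
Suppose that a vertex $v$ has two links in a linking of a tree. Then $v$ has at most one earlier and at most one later neighbor. For each neighbor $e$ of $v$, the vertex $v$ is linked to another neighbor of $e$, which is a source or a sink.
\end{observation}

\begin{proof}
Let $v\to y$. A neighbor $e<v$ of $v$ does not lie between $v$ and $y$, so it is their unique common neighbor. All other neighbors of $y$ distinguish $v$ and $y$, so $y$ is a sink. Later neighbors are handled by reversal.
\end{proof}

In particular, a vertex has at most one link if it has degree at least three, or if it is a source or sink of degree two.

A \emph{halving} of a family of four-element sets labels each element of their union \emph{left} or \emph{right} so that each set has two elements of each kind. Deciding whether a halving exists is NP-complete. Indeed, it is NP-complete to decide whether the elements of a family of triples can be two-colored with no triple monochromatic~\cite{lovasz}, and we need only add a new element to each triple.

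Fix a family of $m\ge1$ four-element sets and a positive even integer $R$. Take $R$ disjoint copies of the family and list their sets, one copy after another, as $C_1,\dots,C_N$, where $N=Rm$. Put
\[
	K=35N,\qquad w_j=2(K-1)(j-1)+2 .
\]
We begin with a rooted tree of depth three, whose vertices we call \emph{hubs}. The children of the root $z$ are the elements of the $R$ copies. Each element has one child, an \emph{occurrence}, for each set containing it, and each occurrence has $K$ children, called \emph{testers}. Thus $4K$ testers belong to each set $C_j$.

To \emph{attach a tail} to a vertex $f$ is to add three vertices $p,a,b$ and the edges $fp$, $pa$, and $ab$. For each hub $s\ne z$, add a new vertex adjacent to the parent of $s$, called the \emph{joint} for $s$, and attach a tail to it. Also attach $w_j$ tails to every tester of $C_j$. The resulting tree $T$ has $O(N^4)$ vertices and diameter at most $12$.

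Every hub has degree at least three, and so at most one link. In a tail, Observation~\ref{obs:tree} shows that $a$ has at most one link. It also shows that if $b$ has two, then $b$ is linked to $p$ and $p$ has no other link. Hence a tail contains at most four ends of links. Let $\Phi$ be the number of hubs, plus twice the number of joints, plus four times the number of tails. A linking of $T$ with $L$ links then has \emph{deficit} $\Delta=\Phi-2L\ge0$.

\begin{proposition}
\label{pro:tree-upper}
If the family has a halving, then $T$ has a linking with $\Delta\le 4m+5$.
\end{proposition}

\begin{proof}
Use the halving on half of the copies and its opposite on the others, so that there are equally many left and right elements. We first order the hubs. For each copy in turn, list its left elements, and then go through its sets in order, listing each occurrence of a left element immediately after its $K$ testers. Next list $z$. Finish with the reverse of the corresponding list for the right elements. The children of each hub $s\ne z$ now lie between $s$ and its parent.

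Expand each hub $e$ into a block of consecutive vertices, consisting of $e$, the joints adjacent to $e$, and the tails attached to any of these. Let $g$ be the joint for a child $s$ of $e$, with tail $p,a,b$. If $s<e$, we use the relative order and the links
\[
	p<g<e<b<a,\qquad s\to g\to a,\quad p\to b,
\]
and we make $b$ an outlet. If $s>e$, we use the reverse, and $b$ is an inlet. For a tail attached to a tester $e<z$, we use
\[
	a<b<e<p,\qquad b\to p,
\]
with inlet $b$ and outlet $a$. For a tester $e>z$, we use the reverse.

To check the link $s\to g$, note that the vertices distinguishing its ends are $p$ and the neighbors of $s$ other than $e$. These neighbors are the children of $s$ and vertices that follow $s$ in its own block, so they all lie between $s$ and $g$. The other links can be checked from the displayed orders. All neighbors of an outlet or inlet lie in its block, so every outlet can be linked to every inlet of a later block.

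Imagine starting with a stock of $2m+2$. The left elements of a copy have $2m$ inlets in all, a tester of $C_j$ has $w_j$ inlets and $w_j$ outlets, and a left occurrence has $K$ outlets. So each copy raises the stock by $2(K-1)m$, and the stock on arrival at a tester of $C_j$ is at least $w_j$. On arrival at $z$ it exceeds $2N$. The block of $z$ has at most $2N$ inlets and equally many outlets. The same count, read backwards from the right end, shows that the stock suffices after $z$ and finishes at $2m+2$.

Without the imaginary stock, then, at most $2m+2$ inlets and as many outlets remain unlinked. The only other contribution to the deficit is that $z$ has no link.
\end{proof}

\begin{proposition}
\label{pro:tree-lower}
If $T$ has a linking with $2\Delta+1<R$, then the family has a halving.
\end{proposition}

\begin{proof}
Let $\delta_1$ be the number of joints with fewer than two links, and let $\delta_2$ be the number of tails with fewer than four ends of links, so that $\delta_1+\delta_2\le\Delta$.

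A joint with two links is linked to another neighbor of the hub adjacent to it. This \emph{mate} is a source or sink, and is a hub or a joint, so it has no other link. Thus distinct joints have distinct mates, and at most $\delta_1$ mates are joints. There is one more hub than there are joints, so at most $2\delta_1+1<R$ hubs are not mates.

Call a tail \emph{standard} if $b$ has two links and $a$ has one. Suppose that a standard tail is attached to $f$ and has $p\to b$. The other link of $b$ goes to a nonneighbor of $a$, so $p<f<b<a$. The link of $a$ is incoming, since $a$ has two earlier neighbors. Every standard tail has this form or its reverse.

In a nonstandard tail with four ends of links, $p$ has two links. It is therefore linked to another neighbor of $f$, which has no other link. That neighbor is either a hub that is not a mate, or the vertex $p$ of another tail, which then has at most three ends of links. So at most $2\delta_2+2\delta_1+1<N$ tails are nonstandard.

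Call a tester that is a mate \emph{early} if it is a source and \emph{late} if it is a sink. The \emph{charge} of a vertex is its number of outgoing links minus its number of incoming links. By the proof of Observation~\ref{obs:tree}, early testers have charge $1$ and late testers have charge $-1$. Call a vertex \emph{exceptional} unless it is an early or late tester, a joint with two links, or a vertex of a standard tail. At most $9N$ hubs are not testers, so at most $9N+N+N+3N=14N$ vertices are exceptional.

Let $\rho(v)$ be the last vertex among $v$ and its neighbors. Every link $v\to v'$ has $\rho(v)\le\rho(v')$, because a neighbor of $v$ that follows $v'$ is also a neighbor of $v'$. Given an early tester $y$ of $C_j$, let $U=\{v:\rho(v)<y\}$. No link enters $U$, so the total charge of $U$ is the number of links leaving it. As $y$ is a source, each standard tail attached to $y$ has $a<b<y<p$, and its link $b\to p$ leaves $U$. Hence $U$ has charge at least $w_j-N$.

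On the other hand, in both forms of a standard tail, $b$ has charge zero, while $p$ and $a$ have opposite charges and $\rho(p)=\rho(a)$. So standard tails contribute nothing to the charge of $U$. Nor do joints with two links. It follows that
\begin{equation}
\label{eq:test}
	\text{at least $w_j-15N$ early testers precede $y$.}
\end{equation}

Let $\alpha_j$ and $\beta_j$ count the early and the late testers of $C_1,\dots,C_j$. The total charge of $T$ is zero, so $|\alpha_N-\beta_N|\le14N$. Also $\alpha_N+\beta_N\ge4KN-N$, and thus $\alpha_N\ge2KN-8N$. We claim that
\[
	\alpha_j\ge 2Kj-17N\qquad\text{for } 0\le j\le N.
\]
If no set after $C_j$ has an early tester, then $\alpha_j=\alpha_N$ and the claim holds. Otherwise, apply~\eqref{eq:test} to the first such tester in the order, obtaining $\alpha_j\ge w_{j+1}-15N\ge2Kj-17N$.

By reversal the same bound holds for $\beta_j$. Since $\alpha_j+\beta_j\le4Kj$, we have $|\alpha_j-2Kj|\le17N$. Therefore the number of early testers of each set differs from $2K$ by at most $34N<K$.

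Fewer than $R$ hubs are not mates, so in some copy of the family all hubs are mates. Two sources cannot be adjacent, nor can two sinks. In this copy, then, the testers below an element are all early if that element is a source, and all late otherwise. Each set of the copy therefore contains exactly two sources, which gives a halving.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
A linking can be checked in polynomial time, so the problem is in NP. If $T$ has $n$ vertices and least deficit $\Delta$, then $\ell(T)=n-(\Phi-\Delta)/2$. By Propositions~\ref{pro:tree-upper} and~\ref{pro:tree-lower}, $\Delta\le4m+5$ if the family has a halving, and $\Delta\ge(R-1)/2$ if not. Taking $R=8m+12$ proves NP-hardness. For the second assertion take $R=2m^t$, where $t\ge2$ is a fixed integer with $4\varepsilon t\ge1$. The gap is then $\Omega(m^t)$, while $n=O(m^{4t+4})$ and so $n^{1/4-\varepsilon}=o(m^t)$.
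\end{proof}

\section{Cographs}
\label{sec:cographs}

Cographs are the graphs built from single vertices by disjoint union, denoted by $\uplus$, and join, denoted by $\vee$. Every graph formed during such a construction is a \emph{module} of the final graph: each vertex outside it is adjacent to all of it or none of it.

We work with cographs whose vertices are colored white and black. A linking is \emph{proper} if each link joins two nonadjacent white vertices or two adjacent black vertices. The vertices with a given letter always form a clique or an independent set, so the letters of a proper linking are white independent sets and black cliques. The colors can be enforced by the inflation used in~\cite{vatter}.

\begin{proposition}
\label{pro:inflate}
Form $G^*$ from $G$ by replacing each white vertex with three independent vertices and each black vertex with a triangle. Then $\ell(G^*)$ is the least number of letters in a proper linking of $G$.
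\end{proposition}

\begin{proof}
Replacing each vertex by three consecutive copies turns a proper linking of $G$ into a linking of $G^*$ with equally many letters. For the converse we use~\cite[Proposition~3.1]{vatter}, which builds on~\cite{aklz}: if a module with at least three vertices is a clique or an independent set, then any lettering can be changed to give that module a single letter, with no new letters and no change to the letters of other vertices. Apply this to each triple in turn and keep one vertex from each. Letters of white triples are independent and letters of black triples are cliques, so the result is proper.
\end{proof}

If $G$ is a cograph, then so is $G^*$. All linkings of colored graphs below are proper.

An \emph{exit} of a module $M$ is a white vertex of $M$ with a link to a vertex outside $M$, and an \emph{entry} is a white vertex of $M$ with a link from outside. These are the two kinds of \emph{ports}, and we denote their numbers by $o(M)$ and $i(M)$.

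\begin{observation}
\label{obs:ports}
\begin{enumerate}
\item[(a)] An exit of a module precedes its neighbors in that module, and an entry follows them. The ports of a join are those of its terms. At most one term has exits, and at most one has entries.
\item[(b)] Given disjoint modules, in each of which every entry is adjacent to every exit, we can list them so that all white links between them go forward.
\end{enumerate}
\end{observation}

\begin{proof}
If a white link has exactly one end in a module, then its other end is nonadjacent to the whole module. This gives~(a). It also shows in~(b) that a white link entering one of the modules starts before every exit of that module, which rules out directed cycles.
\end{proof}

For a colored cograph $X$, define
\[
	\valve{X}=(X\uplus c)\vee d,\qquad X^+=\valve{X}\uplus x .
\]
Here and below, each occurrence of $c,d,x,y$, or $u$ in a formula is a new vertex. The vertices $c$ and $d$ are black, and we call them \emph{anchors} and \emph{valves}. The others are white, and we call the vertices $x$ \emph{relays}. Set
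\begin{gather*}
	F_1=\valve{y},\qquad F_2=\valve{(F_1\uplus F_1)^+},\qquad F_4=\valve{(F_2\uplus F_2)^+},\\
	Q_4=F_4,\qquad Q_{a+1}=(Q_a\vee u)\uplus F_2,\\
	S_a=\bigl((Q_a\vee u)\uplus F_1\bigr)^+\uplus c\uplus c\qquad\text{for even }a\ge4 .
\end{gather*}
The subscript is in each case the intended number of ports, and $S_a$ has $O(a)$ vertices.

A \emph{job} is a graph $J(a,b)=S_a\vee S_b$. It is meant to take $a$ letters from the stock and return $b$, or the reverse. A \emph{selector} is a graph
\[
	A\vee B\vee E\vee E',
\]
where $A$ is a disjoint union of $t\ge2$ jobs, $B$ is some $S_a$, and $E$ and $E'$ are copies of $y\uplus c$. A selector can either offer the jobs of $A$ to the rest of the graph or act as one large job. The terms $E$ and $E'$ make these two options equally costly.

For the rest of this section, $G$ is a graph whose components are copies of $F_1$, jobs, and selectors. The copies of $S_a$, $E$, and $E'$ are its \emph{sides}. We record three properties of a side: its anchors are pairwise nonadjacent; its only white vertices adjacent to any of its anchors are the vertices $u$, which form a clique; and it has a white vertex with no neighbor in the side. In $S_a$, that vertex is the \emph{top relay}.

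Fix a linking of $G$. We count white links first. Give each relay \emph{capacity} two and every other white vertex capacity one. No white vertex $v$ has more links than its capacity. To see this, take the smallest join containing $v$. By Observation~\ref{obs:ports}, at most one link of $v$ has its other end outside this join. Inside the join, $v$ has no white nonneighbor unless it is the relay of some $X^+$. It then has at most one link with $X$, since the valve of $\valve{X}$ lies between the ends of any such link.

The \emph{loss} of a module is the total capacity of its white vertices minus the number of ends of links at them. The module is \emph{saturated} if its loss is zero. In a saturated $X^+$, the relay has one link with $X$ and one with the outside. So $X^+$ has a port, and it has as many entries and as many exits as $X$. The capacity of $Q_a$ has the parity of $a$, so the capacity of a side $S=S_a$ is even. Consequently,
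\begin{equation}
\label{eq:side}
	\loss(S)\equiv i(S)+o(S)\pmod 2,\qquad \loss(S)\ge2-i(S)-o(S).
\end{equation}
In a saturated job, therefore, each side has at least two ports. By Observation~\ref{obs:ports}, one side has only entries and the other only exits.

\begin{proposition}
\label{pro:white}
The term $A$ of a selector satisfies
\[
	\loss(A)\ge4-\min\{i(A),2\}-\min\{o(A),2\}.
\]
If $i(A)=0$ or $o(A)=0$, then some side in $A$ has no ports.
\end{proposition}

\begin{proof}
Call a job \emph{mixed} if one of its sides has ports of both kinds. Its other side then has no ports, and so has loss at least two. In a job $J$ that is not mixed, the entries and exits lie in different sides, and~\eqref{eq:side} gives
\[
	\loss(J)\ge\bigl(2-\min\{i(J),2\}\bigr)+\bigl(2-\min\{o(J),2\}\bigr).
\]
List the jobs that are not mixed as in Observation~\ref{obs:ports}(b). If no job is mixed, then the first has at most $i(A)$ entries and the last has at most $o(A)$ exits, and both assertions follow.

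If some job is mixed, then the second assertion holds and $\loss(A)\ge2$. Since $\loss(A)\equiv i(A)+o(A)$ modulo two, it remains only to exclude the case in which $A$ has no ports and loss exactly two. In that case exactly one job is mixed, and all sides in $A$ are saturated except its side with no ports. Let $S=X^+\uplus c\uplus c$ be its other side, where $X=(Q_a\vee u)\uplus F_1$. By reversal we may assume that the link of $u$ is incoming, so that $Q_a$ has no entries.

The last job in our list has at least two exits, and their links must go to $S$. So $X$ has two entries, namely $u$ and the white vertex of $F_1$, and its exits lie in $Q_a$. The letter of $u$ reaches $u$ from a vertex $r\notin S$, either directly or through the top relay. As $r\prec u$, the vertex $r$ precedes all of $Q_a$, and hence every exit of $S$.

Thus the mixed job, like each of the others, is entered by a white link that starts before all its exits. These links start at exits of jobs of $A$, because $i(A)=0$. The earliest exit of a job of $A$ now gives a contradiction.
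\end{proof}

We turn to the black letters. If such a letter has vertices both inside and outside a side, then the isolated white vertex of that side lies between each inside vertex and each outside one. So the inside vertices form an initial or final segment of the letter, and the letter meets only two sides. We call it a \emph{bridge}; it \emph{starts} in one side and \emph{finishes} in the other. Each of these two ends is \emph{anchored} if the letter contains an anchor of that side, and the bridge is \emph{full} if both ends are anchored. A family of bridges is \emph{coherent} if, in each job, its members joining the two sides of that job all have the same direction.

\begin{proposition}
\label{pro:black}
\begin{enumerate}
\item[(a)] The full bridges form a coherent family. If a job has a saturated side, then all bridges between its sides have the same direction.
\item[(b)] A coherent family has at most two anchored ends in a component that is a job. It has at most $2t+6-s$ in a selector $M$, where $s$ counts how many of the two numbers $i(M)$ and $o(M)$ are at least two.
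\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that full bridges cross a job in opposite directions, with anchors $c_1\prec c_1'$ and $c_2'\prec c_2$, where primes mark the second side. Then $c_2'$ distinguishes the first pair and $c_1$ the second, so $c_1<c_2'<c_1$, which is impossible. Next suppose that a job $S\vee S'$ has $S$ saturated. The top relay of $S$ is a port, say an exit, so it precedes all of $S'$. It lies between the two parts of any bridge joining $S$ and $S'$, so that bridge starts in $S$. This proves~(a).

The anchor at an anchored finish follows all other anchors of its side. So each side has at most one anchored finish, and likewise at most one anchored start. This proves the bound for a job.

In a selector, $E$ and $E'$ have at most one anchored end each. We show that $A$ and $B$ together have at most $t+2$ anchored finishes, and at most $t+1$ if $o(M)\ge2$. The reversed statement then completes the proof.

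The side $B$ has at most one anchored finish. By coherence, each job has at most one that comes from within the job. If a bridge from outside $A$ has an anchored finish in a job, then its anchor follows all other jobs of $A$, so only one job has finishes of this kind. Thus $A$ has at most $t+1$ anchored finishes. Equality requires a job $J$ with an anchored finish in each side, at least one of them from outside $A$.

Suppose that $o(M)\ge2$, so that the exits of $M$ all lie in $A$ or all lie in $B$. Consider a bridge with an anchored finish at $c$ and a vertex $v$ in its starting side. An exit of $M$ adjacent to $v$ precedes $v$, so it must also be adjacent to $c$. In particular, every exit of $M$ in the side of $c$ is a vertex $u$.

Exits are pairwise nonadjacent, so if they lie in $B$, then $B$ has no anchored finish. If they lie in $A$, and $A$ has $t+1$ anchored finishes, then the bridge from outside $A$ forces them all into $J$. They are then all vertices $u$ of $J$, and these form a clique, a contradiction. In either case the bound drops by one.
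\end{proof}

Define the \emph{excess} of a component $M$ of $G$ as $\loss(M)+2h-2f$, where $M$ has $h$ black letters with no anchor and $f$ full bridges. The number of black letters in $M$ is its number of anchors plus $h-f$. Therefore the linking has
\begin{equation}
\label{eq:letters}
	\#\{\text{white vertices}\}+\#\{\text{anchors}\}-\tfrac12(\text{total capacity})+\tfrac12(\text{total excess})
\end{equation}
letters. Only the last term depends on the linking. Call a side $S_a$ \emph{good} if it is saturated and each of its valves shares a letter with an anchor of the same side.

\begin{proposition}
\label{pro:tight}
The excess of a component is at least $0$ for $F_1$, at least $-2$ for a job, and at least $-2t$ for a selector. When equality holds, a copy of $F_1$ has one port, both sides of a job are good, and a selector is in one of the following states.
\begin{itemize}
\item \emph{Idle}: it has at most one entry and at most one exit.
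\item \emph{Open}: all its ports lie in $A$, and every side in $A$ is good.
\item \emph{Shut}: $B$ is good and has ports of only one kind, and $A$ has ports of only the other kind. One side in $A$ has no ports, and the rest are good.
\end{itemize}
\end{proposition}

\begin{proof}
The case of $F_1$ is immediate. A job has $f\le1$ by Proposition~\ref{pro:black}, and equality in the bound means that it is saturated, $h=0$, and $f=1$. The family of all its bridges is then coherent, so the full bridge accounts for every anchored end. A valve that shares its letter with no anchor of its own side would lie in a letter with no anchor or in a bridge with exactly one anchored end. Neither exists, so both sides are good.

Let $M$ be a selector. Each of its terms $X=A,B,E,E'$ has loss at least
\[
	\kappa-\min\{i(X),2\}-\min\{o(X),2\},
\]
with $\kappa=4,2,1,1$, respectively, by Proposition~\ref{pro:white} and~\eqref{eq:side}. At most one term has entries and at most one has exits, so $\loss(M)\ge6-s$. Proposition~\ref{pro:black} gives $f\le t+3-\lceil s/2\rceil$. The excess is therefore at least $-2t+2\lceil s/2\rceil-s\ge-2t$.

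Equality requires $s=0$, in which case $M$ is idle, or else $s=2$, $\loss(M)=4$, $h=0$, and $f=t+2$. In the latter case $E$ and $E'$ have no ports and lose one each. So $A$ and $B$ lose two in all, and $A$ has ports. If $B$ has none, then $A$ is saturated. If $B$ has ports, then one of $A$ and $B$ holds all the entries and the other all the exits. Proposition~\ref{pro:white} then gives a side in $A$ with no ports, so $B$ and all other sides in $A$ are saturated.

Either way, every job has a saturated side, and the family of all bridges is coherent. It has at most $2t+4$ anchored ends, all taken by the full bridges. As before, every saturated side is good.
\end{proof}

We call the linking \emph{tight} if every component attains its bound in Proposition~\ref{pro:tight}. The next proposition shows that good sides behave as intended.

\begin{proposition}
\label{pro:rigid}
A good side $S_a$ has between $a-1$ and $a+1$ ports of one kind and at most two of the other. If it has ports of only one kind, then it has exactly $a$.
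\end{proposition}

\begin{proof}
Consider a module $\valve{X}$ formed in the construction of a copy of $F_1$, $F_2$, or $F_4$ in the side. Its valve shares a letter with an adjacent anchor of the side. That anchor lies in $\valve{X}$ and is adjacent to no white vertex of $X$. So the white vertices of $X$ all lie between this anchor and the valve. They thus all precede the valve or all follow it, and $\valve{X}$ has ports of at most one kind.

It follows that each copy of $F_j$ has $j$ ports, all of one kind. This is clear for $j=1$. In $F_{2j}$, exits minus entries is $0$ or $\pm2j$ for the module $\valve{F_j\uplus F_j}$, so this module has $0$ or $2j$ ports. Its saturated relay excludes the first possibility and passes the $2j$ ports on to $F_{2j}$.

Next we show by induction that if $Q_j$ has ports of at most one kind, then it has exactly $j$. This holds for $Q_4$. In $Q_{j+1}=(Q_j\vee u)\uplus F_2$, we may assume that the link of $u$ is incoming. Then $Q_j$ has no entries, so it has $j\ge4$ exits. At most two are linked to $F_2$, so $Q_{j+1}$ has exits, and by hypothesis no entries. The link of $u$ therefore comes from $F_2$, whose other port is also an exit. This gives $j+1$ exits.

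Finally, $S_a$ has as many ports of each kind as $(Q_a\vee u)\uplus F_1$. Again we may assume that the link of $u$ is incoming, so that $Q_a$ has $a$ exits. If that link comes from $F_1$, there are $a$ exits and no entries. Otherwise $u$ is an entry, and the one link of $F_1$ adds an entry, adds an exit, or removes an exit.
\end{proof}

We also need linkings of the sides. A \emph{layout} of one of the graphs above is a linking of that graph alone, with specified white outlets and inlets, whose black links join each valve to the anchor introduced with it. When computing its loss, we count the awaited links as present.

\begin{proposition}
\label{pro:layouts}
The side $S_a$ has a \emph{supplying} layout, with $a$ outlets, no inlets, and loss zero. It also has a \emph{closed} layout, with no outlets or inlets and loss two. Both begin and end with its two isolated anchors.
\end{proposition}

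\begin{proof}
Given a layout of $X$ with no inlets, order $\valve{X}$ as $c,X,d$ and link $c\to d$. This preserves the outlets. For $X^+$, put the relay last and make it an outlet. If $X$ has an outlet, link it to the relay; if not, the relay loses one. For a disjoint union, place the terms one after the other. We may then link outlets of the first term to inlets of the second.

These rules give layouts of $F_j$ with $j$ outlets and loss zero. To pass from $Q_j$ to $Q_{j+1}$, use the order $F_2,Q_j,u$ and link an outlet of $F_2$ to $u$. This adds one outlet. For $(Q_a\vee u)\uplus F_1$, the same step with $F_1$ leaves the number of outlets unchanged. We obtain the supplying layout.

For the closed layout, start in $F_4$ by linking one copy of $F_2$ completely to a reversed second copy. This gives $Q_4$ one outlet and loss one. If $Q_j$ has one outlet, the step above gives $Q_{j+1}$ two. If $Q_j$ has two, use the order $Q_j,u,F_2$ with $F_2$ reversed, and link both outlets to $F_2$. Only the inlet $u$ remains, and reversing everything gives $Q_{j+1}$ one outlet. Since $a$ is even, we arrive at a layout of $S_a$ with one outlet and loss one. Abandoning that outlet raises the loss to two.
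\end{proof}

\section{The dichotomy}
\label{sec:dichotomy}

For cographs we reduce from vertex cover~\cite{gj}. We are given a graph with $n$ vertices and edges $e_1,\dots,e_m$, where $m\ge1$, and we ask whether some $r$ vertices meet every edge. We may assume that $1\le r\le n$ and, by adding an isolated vertex, that $n-r$ is even. Put
\[
	K=2n+2,\qquad a_j=4+(j-1)rK\quad\text{for }1\le j\le m+1.
\]
For each vertex $v$ and edge $e_j$, take two copies of $J(a,a+K)$, where $a=a_j$ if $v\in e_j$ and $a=a_j+K$ otherwise. These are the \emph{small jobs} of $v$. Let $Z$ be the total number of vertices in all small jobs, and put
\[
	W=a_{m+1}+2Z+4,\qquad \Lambda=2n(Z+5),\qquad W^*=W+\Lambda(n-r)/2 .
\]
The selector of $v$ has $B=S_{W+\Lambda}$, and its term $A$ consists of the small jobs of $v$ and one copy of $J(W,W)$. Let $G$ be the disjoint union of the $n$ selectors, eight copies of $F_1$, two copies of $J(a_{m+1},W)$, and one copy of $J(W^*,W^*)$.

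\begin{proposition}
\label{pro:cograph-upper}
If there is a vertex cover of size $r$, then $G$ has a tight linking.
\end{proposition}

\begin{proof}
We divide $G$ into pieces and some leftover intervals. Each piece has a \emph{front}, holding its outlets, and a \emph{back}, holding its inlets. Once the pieces are listed, the order consists of their fronts as listed, then the leftover intervals, and then their backs as listed. Different pieces will be nonadjacent, so each outlet can be linked to each inlet of a later piece.

A copy of $F_1$ is a piece, used either as a front with one outlet or, reversed, as a back with one inlet. To make a job into a piece, use either side as the front, with its supplying layout, and the other as the back, with its supplying layout reversed. Link the first anchor of the front to the last anchor of the back, forming a full bridge. We do this for the three components that are jobs.

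If $v$ is in the cover, we make each job of its selector a piece in the same way. Give $B$ its closed layout. Writing $E=\{y,c\}$ and $E'=\{y',c'\}$, use the leftover interval $c,y,B,y',c'$. Link $c$ to the last anchor of $B$, and the first anchor of $B$ to $c'$.

If $v$ is not in the cover, we make $A\vee B$ a single piece. Its back is $B$, with the supplying layout reversed. Its front is $A$, in the following order: a supplying side of $J(W,W)$, the other side of that job with its closed layout, the fronts of the small jobs, and their backs. The two copies of each small job $J(a,a+K)$ are listed consecutively, the first with $a$ inlets and the second with $a+K$. Starting from a stock of $W$, we can link all their inlets within $A$, and $W$ outlets remain.

Each job of this selector, including $J(W,W)$, gets a bridge from its first anchor to its last. The first anchor of the closed side precedes all its nonneighbors in $A$, so we can link it to the last anchor of $B$. The leftover interval is $c,y,y',c'$, with the link $c\to c'$. This piece has $W+\Lambda$ inlets and $W$ outlets, and its reverse has $W$ inlets and $W+\Lambda$ outlets.

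If all outlets and inlets are linked, then every selector has loss four, $t+2$ full bridges, and no black letter without an anchor. The other components attain their bounds too. It remains to list the pieces.

Four copies of $F_1$ raise the stock to $a_1$. For $j=1,\dots,m$, take one small job for $e_j$ from each vertex of the cover, beginning with an endpoint of $e_j$, and let each raise the stock by $K$. The first needs a stock of $a_j$ and the others need at most $a_j+K$, so we reach $a_{j+1}$. A copy of $J(a_{m+1},W)$ then raises the stock to $W$, and half of the selectors outside the cover raise it to $W^*$. Next list $J(W^*,W^*)$ and the pieces $J(W,W)$. The remaining pieces, arranged as the reverse of the ascent, return the stock to zero.
\end{proof}

\begin{proposition}
\label{pro:cograph-lower}
If $G$ has a tight linking, then there is a vertex cover of size at most $r$.
\end{proposition}

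\begin{proof}
By a \emph{unit} we mean a component that is $F_1$ or a job, a job in an open selector, or a shut selector. By Propositions~\ref{pro:tight} and~\ref{pro:rigid}, a unit $J(a,b)$ has $a$ entries and $b$ exits, or the reverse.

In a shut selector, $B$ has exactly $W+\Lambda$ ports, say entries, and $A$ has no entries. A good side of its job $J(W,W)$ has at least $W-1>Z$ ports of one kind. The small jobs cannot supply that many links, so these are exits. The other side has no exits, so it is not good and has no ports. Summing exits minus entries over the jobs of $A$ gives $|o(A)-W|\le Z+3$. Thus a shut selector $U$ satisfies
\[
	\min\{i(U),o(U)\}\ge a_{m+1},\qquad |o(U)-i(U)|\le\Lambda+Z+3 .
\]

In each unit every entry is adjacent to every exit, so we can list the units with all white links between them going forward. Every other white link entering or leaving a unit has its other end in an idle selector, and there are at most $n$ such links in each direction.

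Let $\theta\le W^*$. Some unit has at least $\theta$ entries. Considering the first such unit shows that the sum of $o(U)-i(U)$ over the earlier units is at least $\theta-n$, and these units all have $i(U)<\theta$. Likewise, the sum of $i(U)-o(U)$ over the units after the last one with at least $\theta$ exits is at least $\theta-n$. No unit contributes positively to both sums, so
\begin{equation}
\label{eq:stock}
	2\theta-2n\le\sum_{U\,:\,\min\{i(U),o(U)\}<\theta}|o(U)-i(U)| .
\end{equation}

Suppose that $q$ selectors are shut. Taking $\theta=W^*$ in~\eqref{eq:stock} gives
\[
	2W+\Lambda(n-r)-2n\le8+2(W-a_{m+1})+n(Z+3)+q\Lambda .
\]
Since $a_{m+1}\ge4$ and $\Lambda>n(Z+5)$, we have $q\ge n-r$. So at most $r$ selectors are open.

Suppose now that neither endpoint of $e_j$ has an open selector, and take $\theta=a_j+K$. The only units in the sum are the eight copies of $F_1$ and the small jobs for $e_1,\dots,e_{j-1}$ in open selectors. Hence
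\[
	2a_j+2K-2n\le8+2(j-1)rK=2a_j ,
\]
contrary to $K>n$. The vertices with open selectors therefore form a cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cographs}]
Let $k$ be the value of~\eqref{eq:letters} when every component of $G$ attains its bound in Proposition~\ref{pro:tight}. All the numbers used to build $G$ are bounded by a polynomial in $n$ and $m$, so $k$ and the cograph $G^*$ can be computed in polynomial time. By Proposition~\ref{pro:inflate}, $\ell(G^*)\le k$ precisely when $G$ has a tight linking. By Propositions~\ref{pro:cograph-upper} and~\ref{pro:cograph-lower}, this happens precisely when there is a vertex cover of size $r$.
\end{proof}

The remaining ingredient of Theorem~\ref{thm:dichotomy} is the lettericity of a disjoint union of cliques. The case of a perfect matching is known~\cite{petkovsek,alw}, and we include its short proof.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
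Complementing the decoder shows that a graph and its complement have the same lettericity. If $H$ has a cycle, then all trees are $H$-free. If its complement has a cycle, then all complements of trees are $H$-free. In both cases Theorem~\ref{thm:trees} gives NP-completeness. If $H$ and its complement are both forests, then counting edges shows that $H$ has at most four vertices. It is then either $P_4$, which is covered by Theorem~\ref{thm:cographs}, or an induced subgraph of $P_3$ or of its complement.

It remains to compute the lettericity of a $P_3$-free graph, that is, of a disjoint union of cliques. Suppose that $q$ of the cliques have at least two vertices. We claim that the lettericity is $q+1$ if there is an isolated vertex, and $q$ otherwise. One letter for each of these $q$ cliques and one for the isolated vertices suffice.

For the lower bound, pass to an induced subgraph consisting of $q$ disjoint edges and, if there is one, an isolated vertex. An end of an edge is a source if it has an outgoing link and a sink if it has an incoming one, so it has at most one link. Without the isolated vertex, there are thus at most $q$ links. With it, $q+1$ links would require two links at the isolated vertex and one at every other vertex. The first vertex would then be an end of an edge, and the link into its neighbor could come only from that first vertex. Deleting this edge and repeating would leave a single vertex with a link. So there are at most $q$ links in either case, and the claim follows.
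\end{proof}

\subsection*{Tool use disclosure}

This paper was produced by Claude, an AI model. The proofs use no computation and have not been formally verified.

\end{document}
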